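# A short proof of the Jordan–Hölder property for toric wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kite and Segal proved that, when the derived category of a toric GIT quotient is decomposed by repeated wall-crossing, the final factors and their multiplicities are independent of all choices. We deduce this from one determinant expansion, which shows that the multiplicities solve an explicit unitriangular linear system.

## 1. Previous results and what is new

The theorem is Theorem A of Kite–Segal [KS]. Their proof, in §3.4 of that paper, compares different paths through the secondary fan by induction on the rank of the torus. It has three parts:

1. a case analysis in rank two;
2. a topological argument that monotone paths on the secondary polytope are connected by moves across polygons;
3. a reduction of each move to rank two, using an auxiliary non-linear GIT problem and "fake walls".

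Horja–Katzarkov [HK] and Huang–Zhou [HZ] later related these multiplicities to discriminants, and [HZ] proved the multiplicity conjecture of [KS]. These works use ranks of Grothendieck groups. The second also uses a lemma comparing multiplicities with those of a smaller GIT problem, which yields a recursion. As I recall them, they take the well-definedness of the multiplicities from [KS], whose proof is the only one I know. I could not consult the literature, so this account of later work is from memory.

**What is new** is a proof of the full theorem that never compares two paths. For each possible final factor we write down a sum of determinants and check that it is additive across one wall. These sums determine the multiplicities. Steps 1–3 and the induction on rank disappear. The proof needs no K-theory and no comparison between decompositions for different GIT problems. It also gives a formula for the multiplicities, as requested in [KS, §3.3].

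The determinant sums are versions of the classical normalized volume of a triangulation [GKZ]. I owe to [HK, HZ] the idea that such volumes, taken in smaller GIT problems, constrain the multiplicities recursively. The contribution here is that a direct check of their additivity proves the Jordan–Hölder theorem itself.

## 2. The statement

This section recalls the setting of [KS].

Let a torus with character lattice $\Lambda$ act on $\mathbb C^n$ with weights $q_1,\dots,q_n$ spanning $\Lambda_{\mathbb R}$. The weights may be zero or repeated, and need not generate $\Lambda$. For $S\subseteq\{1,\dots,n\}$ put $\sigma_S=\sum_{i\in S}\mathbb R_{\ge0}\,q_i$, with $\sigma_\varnothing=\{0\}$.

A *flat* is a subspace $F\subseteq\Lambda_{\mathbb R}$ spanned by weights. Put
$$I_F=\{i:q_i\in F\},\qquad \Lambda_F=\Lambda\cap F,\qquad d_F=\sum_{i\in I_F}q_i .$$
The flat is *relevant* if $\sigma_{I_F}=F$.

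**Phases.** The torus with character lattice $\Lambda_F$ acts on $\mathbb C^{I_F}$. This is the "Higgs GIT problem" of $F$, and $F=\Lambda_{\mathbb R}$ gives the original problem. A point whose nonzero coordinates are indexed by $S$ is semistable for $\theta\in F$ exactly when $\theta\in\sigma_S$.

Call two elements of $F$ equivalent if they lie in the same cones $\sigma_S$, for $S\subseteq I_F$. The classes inside $\sigma_{I_F}$ are the relative interiors of the cones of the *secondary fan* [CLS, Ch. 14]. A *chamber* is a class that is open in $F$. This includes $F\setminus\sigma_{I_F}$ when that set is nonempty.

For $\theta$ in a chamber, the GIT quotient stack $X(F,\theta)$ is a *phase of $F$*. We regard it as labelled by its flat and its chamber. It is empty exactly when $\theta\notin\sigma_{I_F}$. It is *minimal* if the closure of its chamber contains $-d_F$.

**Walls.** A *wall* is a codimension-one cone $W$ of the secondary fan of $F$. It spans a flat $G$, and its relative interior lies in a chamber of $G$. It therefore determines a phase $Z$ of $G$.

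Let $\lambda:F\to\mathbb R$ be a linear form with kernel $G$ and $\lambda(\Lambda_F)=\mathbb Z$. Let $X_+$ and $X_-$ be the phases adjacent to $W$ on the sides $\lambda>0$ and $\lambda<0$, and put $\kappa=\lambda(d_F)$. If $\kappa\ge0$, then [BFK, Theorem 5.2.1] gives a semi-orthogonal decomposition
$$D^b(X_+)=\big\langle D^b(X_-),\ \underbrace{D^b(Z),\dots,D^b(Z)}_{\kappa}\big\rangle. \tag{1}$$
We use (1) only to interpret the following algorithm in terms of categories.

**The algorithm.** Start with the list consisting of one phase $X$. Repeatedly replace an entry $X_+$ by $X_-$ and $\kappa$ copies of $Z$, using a wall with $\kappa\geq 0$, and discard empty phases. A *run* is a finite sequence of these steps ending in a list of nonempty minimal phases. Entries may be treated in any order, and different copies of a phase may be treated differently. By (1), each run gives a semi-orthogonal decomposition of $D^b(X)$.

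Runs exist. Follow a general segment from the given chamber to a point very near $-d_F$, stopping if the phase becomes empty. Every wall crossed from $\lambda>0$ to $\lambda<0$ has $\lambda(-d_F)\le0$, so the crossing is allowed. Then repeat with the phases $Z$ produced, whose flats are smaller.

**Theorem (Kite–Segal).** *Let $X$ be a phase.*

*(a) Every factor produced by a run has the form $D^b(Z_H)$, where $Z_H$ is a minimal phase of a relevant flat $H$. Up to equivalence, this category depends only on $H$.*

*(b) For each relevant flat $H$, the number $n_H$ of factors labelled by $H$ is the same for all runs starting at $X$.*

## 3. The proof

Let $H\subseteq F$ be flats, with $H$ relevant. By a *basis of $F/H$* we mean a set $B\subseteq I_F$ such that the family $(q_i)_{i\in B}$ maps to a basis of $F/H$. Let $\operatorname{vol}(B)$ be the absolute value of its determinant with respect to the lattice $\Lambda_F/\Lambda_H$. The empty determinant is $1$.

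Say that $B$ is *counted at* $\theta\in F$ if $\theta\in H+\sigma_B$. Define
$$e_H\big(X(F,\theta)\big)=\sum_{\substack{B\text{ a basis of }F/H\\ \text{counted at }\theta}}\operatorname{vol}(B).$$
If $H\not\subseteq F$, define $e_H(X(F,\theta))=0$.

Since $H$ is relevant, $H+\sigma_B=\sigma_{I_H\cup B}$. Hence $e_H$ depends only on the chamber of $\theta$, and it vanishes on empty phases. Also $e_H=1$ on every phase of $H$ itself, where the only basis is $B=\varnothing$.

**Lemma.** *For every wall and every relevant flat $H$,*
$$e_H(X_+)=e_H(X_-)+\kappa\,e_H(Z).$$

*Proof.* Use the notation $F,W,G,\lambda$ of §2. We may assume $H\subseteq F$, since otherwise all terms vanish.

Choose $w$ in the relative interior of $W$, lying in no proper subflat of $F$ other than $G$. This only requires avoiding finitely many proper subspaces of $G$. We compute $e_H(Z)$ at $w$, and $e_H(X_\pm)$ at points $\theta_\pm$ very close to $w$ with $\lambda(\theta_+)>0>\lambda(\theta_-)$.

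Let $B$ be a basis of $F/H$, and let $c_i:F\to\mathbb R$, for $i\in B$, be its coordinate functions. Thus $B$ is counted at $\theta$ exactly when all $c_i(\theta)\ge0$. The kernels of the $c_i$ are distinct proper subflats of $F$. So at most one $c_i$ vanishes at $w$, and its kernel must then be $G$.

If none vanishes, $B$ is counted at both of $\theta_\pm$ or at neither. This holds for every $B$ when $H\not\subseteq G$, and in that case $e_H(Z)=0$ too. We may therefore assume $H\subseteq G$.

The bases for which some coordinate vanishes at $w$ are exactly the sets
$$B=B'\sqcup\{i\},\qquad B'\text{ a basis of }G/H,\quad i\in I_F\setminus I_G .$$
For such a basis, $c_i=\lambda/\lambda(q_i)$, and each other coordinate has the same nonzero sign at $w$, $\theta_+$ and $\theta_-$. If $B'$ is not counted at $w$, then $B$ is counted at neither of $\theta_\pm$. If $B'$ is counted at $w$, then $B$ is counted only at $\theta_+$ when $\lambda(q_i)>0$, and only at $\theta_-$ when $\lambda(q_i)<0$.

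Since $\lambda$ identifies $\Lambda_F/\Lambda_G$ with $\mathbb Z$, expanding the determinant gives
$$\operatorname{vol}(B)=|\lambda(q_i)|\operatorname{vol}(B').$$
Therefore
$$e_H(X_+)-e_H(X_-)=\sum_{B'\text{ counted at }w}\ \sum_{i\in I_F\setminus I_G}\lambda(q_i)\operatorname{vol}(B')=\lambda(d_F)\,e_H(Z).\qquad\blacksquare$$

*Proof of the theorem.* (a) These two observations appear in [KS], and we include their proofs. If a flat $K$ has a nonempty minimal phase, then $-d_K\in\sigma_{I_K}$. For each $i\in I_K$ it follows that
$$-q_i=-d_K+\sum_{j\in I_K\setminus\{i\}}q_j\in\sigma_{I_K}.$$
So $K$ is relevant.

Any two minimal chambers of $K$ are joined by a general segment in a small ball around $-d_K$. This segment crosses only walls containing $-d_K$, and these have $\kappa=0$. By (1), all minimal phases $Z_K$ of $K$ are derived equivalent. By the Lemma, they also have the same values $e_H(Z_K)$.

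(b) Fix a relevant flat $H$. By the Lemma, and because $e_H$ vanishes on empty phases, the sum of $e_H$ over the current list is constant throughout a run. Comparing the first list with the last gives
$$e_H(X)=\sum_{K\text{ relevant}} n_K\,e_H(Z_K).$$
But $e_H(Z_H)=1$, and $e_H(Z_K)=0$ unless $H\subseteq K$. Hence
$$n_H=e_H(X)-\sum_{\substack{K\supsetneq H\\ K\text{ relevant}}}e_H(Z_K)\,n_K. \tag{2}$$
The numbers $e_H(X)$ and $e_H(Z_K)$ do not depend on the run. So these equations determine all the $n_H$, in order of decreasing $\dim H$, independently of the run. $\blacksquare$

## 4. A formula and an example

Substituting (2) into itself gives the multiplicities directly in terms of the weights.

**Corollary.** *For every phase $X$ and every relevant flat $H$,*
$$n_H=\sum_{k\ge0}(-1)^k\sum_{H=H_0\subsetneq\dots\subsetneq H_k}e_{H_0}(Z_{H_1})\cdots e_{H_{k-1}}(Z_{H_k})\;e_{H_k}(X),$$
*where the inner sum runs over chains of relevant flats, and the term $k=0$ is $e_H(X)$.*

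**Example.** Take the weights from [KS, §3.2],
$$\begin{pmatrix}1&1&-1&0&0&0\\0&0&1&1&1&-1\end{pmatrix},$$
and let $X$ be the phase of the positive quadrant. The relevant flats are the plane $E$, the vertical axis $\ell$, and $0$. Their minimal phases are $\mathbb A^4$, $\mathbb A^2$ and a point. Every basis has volume $1$, and counting bases gives:

| | $Z_E$ | $Z_\ell$ | $Z_0$ | $X$ |
|---|---|---|---|---|
| $e_E$ | 1 | 0 | 0 | 1 |
| $e_\ell$ | 1 | 1 | 0 | 2 |
| $e_0$ | 1 | 1 | 1 | 6 |

For instance, $e_\ell(X)$ counts $\{1\}$ and $\{2\}$, while $e_0(X)$ counts the pairs $\{i,j\}$ with $i\in\{1,2\}$ and $j\in\{3,4,5\}$. Equation (2) gives $(n_E,n_\ell,n_0)=(1,1,4)$. This agrees with both decompositions computed in [KS].
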